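\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=145mm,textheight=632pt,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Oa}{\mathcal O_\alpha}
\newcommand{\mbX}{\mathbf X}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{Step~#1.}\enspace}

\theoremstyle{plain}
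\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A direct proof of $C^{m,\alpha}$-rectifiability]
{A direct proof of the $C^{m,\alpha}$-rectifiability criterion in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Idu and Maiale proved that a subset of a Carnot group with finite Hausdorff measure and positive lower density is rectifiable of class $(m,\alpha)$ if, at almost every point, it concentrates in tubes of order $m+\alpha$ around a regular surface of that class. We give a short proof for all $m\ge1$, all $\alpha\in[0,1]$, and all admissible dimensions. It needs no first-order rectifiability theorem, intrinsic graphs, area formula, blow-ups, or measurable selection.

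The proof rests on a volume inequality, obtained by sliding a set along an abelian horizontal subgroup, and on one application of Whitney's extension theorem. A separate argument with the same inequality shows that the lower-density hypothesis is redundant in every Carnot group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A basic task of geometric measure theory is to recognize rectifiable sets from their behavior at small scales. In a Carnot group and in low codimension, the model pieces are the regular surfaces of Franchi, Serapioni, and Serra Cassano~\cite{FSSC01,FSSC07}, that is, non-critical level sets of intrinsically differentiable maps. Prescribing the regularity of these maps leads to a notion of rectifiability of every order, and to the following question.

\begin{problem}[Higher-order rectifiability]
Suppose that, near almost each of its points, a set is approximated in measure to order $m+\alpha$ by a regular surface depending on the point. Do countably many surfaces of class $(m,\alpha)$ cover almost all of the set?
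\end{problem}

In Euclidean space the first-order answer is classical~\cite[Theorem~15.19]{Mattila}. Higher orders were first considered by Anzellotti and Serapioni~\cite{AS}, and the general case is due to Santilli~\cite{Santilli}. In low codimension in Heisenberg groups, and under positive lower density, order one was treated by Mattila, Serapioni, and Serra Cassano~\cite[Theorem~3.15]{MSSC} and class $(1,\alpha)$ by Idu and Maiale~\cite{IM1}. Idu later removed the density assumption at order one~\cite{Idu}. Recently Idu and Maiale~\cite{IM} gave a positive answer at every order and in every Carnot group, again under positive lower density.

The proof in~\cite{IM} has two stages. The first proves rectifiability of class $(1,0)$, by a measurable selection of approximate tangent subgroups and a Whitney extension. The second works on the resulting intrinsic graphs. It uses their area formula, Ahlfors regularity, and blow-ups to identify the tangents of the approximating surfaces and to prove a norming inequality for polynomials. Another selection and another Whitney extension then give the result.

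The purpose of this paper is to show that the first stage and the whole theory of intrinsic graphs can be dispensed with. As in~\cite{IM}, we describe each approximating surface by a polynomial $P$ that satisfies $P(x\,v(t))=P(x)+t$, where $v$ parametrizes an abelian horizontal subgroup. The new observation is that this identity already gives the transversality for which the graphs were needed. Take a set of positive Hausdorff measure on which $P$ is small, thicken it slightly, and slide it along $v$. Far-apart translates are disjoint, because $P$ separates them, so the region swept out has a definite Haar volume. The difference of two such polynomials is unchanged by the sliding. Hence, if it is small on the original set, it is small on a set of definite volume, and therefore it has small coefficients. This is exactly Whitney's compatibility condition.

Several ingredients are borrowed. The normalization of the polynomials, the use of a norming inequality to verify Whitney's conditions, and the final passage to a level set come from~\cite[Section~4]{IM}. For functions, the combination of De Giorgi's lemma with Whitney extension appears in Liu and Tai~\cite{LT} and, in Carnot groups, in Capolli, Pinamonti, and Speight~\cite{CPS}. Remez-type inequalities on Lebesgue-null sets were studied by A.~and Yu.~Brudnyi~\cite{BB} and, through covering numbers, by Yomdin~\cite{Yomdin}. No result of~\cite{IM} is used below. Apart from textbook facts, we rely only on the Taylor and Whitney theorems in Carnot groups, which~\cite{IM} also uses.

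\subsection{Main results}

Throughout, $\G$ is a Carnot group of dimension $N$ and homogeneous dimension $Q$, with a homogeneous distance $d$. We fix an integer $m\ge1$, an exponent $\alpha\in[0,1]$, and an integer $1\le k\le N$, and we put
\[
 c:=N-k,\qquad s:=Q-c\ge1 .
\]
The number $s$ is denoted by $k_{\mathrm m}$ in~\cite{IM}. Regular surfaces and rectifiability are recalled in Section~\ref{sec:rect}, and $\Theta^s_*(E,p):=\liminf_{r\downarrow0}r^{-s}\cH^s(E\cap B_r(p))$.

\begin{definition}[{\cite[Definition~1.1]{IM}}]\label{def:class}
We write $E\in\fS_{m,\alpha}(k)$ if $E\subset\G$ is $\cH^s$-measurable, $\cH^s(E)<\infty$, and through $\cH^s$-almost every $p\in E$ there passes a $k$-dimensional $\G$-regular surface $S_p$ of class $(m,\alpha)$ such that
\begin{equation}\label{eq:tube}
 \cH^s\bigl(E\cap B_r(p)\cap\{x : d(x,S_p)>\lambda r^{m+\alpha}\}\bigr)=o(r^s)
 \qquad\text{as }r\downarrow0,
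\end{equation}
for some $\lambda=\lambda(p)\ge0$ when $\alpha>0$, and for every $\lambda>0$ when $\alpha=0$.
\end{definition}

The theorem that we reprove is the following.

\begin{theorem}[{\cite[Theorem~1.2]{IM}}]\label{thm:main}
Let $E\in\fS_{m,\alpha}(k)$, and assume that $\Theta_*^s(E,p)>0$ at $\cH^s$-almost every $p\in E$. Then $E$ is $(k,\G)$-rectifiable of class $(m,\alpha)$.
\end{theorem}

The sliding argument has a second consequence, which plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:density}
Every $E\in\fS_{m,\alpha}(k)$ satisfies $\Theta_*^s(E,p)>0$ at $\cH^s$-almost every $p\in E$. Hence every such set is $(k,\G)$-rectifiable of class $(m,\alpha)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:density} contains~\cite[Theorem~1.3]{IM}, where lower density is replaced by first-order rectifiability, and it answers the question left open in~\cite[Remark~1.4]{IM}. Taking $(m,\alpha)=(1,0)$ and for $S_p$ a coset of a complemented vertical subgroup, one obtains the approximate-tangent criterion without a density assumption in every Carnot group. The proof for Heisenberg groups in~\cite{Idu} uses Vittone's intrinsic Rademacher theorem~\cite{Vittone}, which fails in some Carnot groups~\cite{JNGV}. Ours uses no differentiability theorem.
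\end{remark}

Together with the easy converse, these results give a characterization by tubes alone.

\begin{theorem}\label{thm:characterization}
An $\cH^s$-measurable set $E\subset\G$ with $\cH^s(E)<\infty$ is $(k,\G)$-rectifiable of class $(m,\alpha)$ if and only if $E\in\fS_{m,\alpha}(k)$.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:density}. For the other, let countably many surfaces $S_i$ of class $(m,\alpha)$ cover almost all of $E$. Each $S_i$ is locally closed, hence Borel. By~\eqref{eq:densities} below, $E\setminus S_i$ has density zero at almost every $p\in E\cap S_i$. At such a point~\eqref{eq:tube} holds with $S_p=S_i$ and every $\lambda\ge0$.
\end{proof}

\subsection*{Organization of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:rect} fix notation. Section~\ref{sec:tools} states the extension theorem and proves the lemmas on polynomials. Theorems~\ref{thm:main} and~\ref{thm:density} are proved in Sections~\ref{sec:mainproof} and~\ref{sec:density}, respectively. The appendix contains a short substitute for measurable selection.

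\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups and measures}

We refer to~\cite[Chapter~1]{FS} for the facts about $\G$ listed here. Let $X_1,\dots,X_N$ be a basis of left-invariant vector fields adapted to the stratification. Let $d_i$ be the index of the layer containing $X_i$, and let $X_1,\dots,X_\ell$ span the first, or \emph{horizontal}, layer. In the associated exponential coordinates the identity is $e=0$, the dilations are $\delta_rx=(r^{d_i}x_i)_i$, and $Q=\sum_id_i$. The coordinate $(xy)_i$ is a polynomial in $(x,y)$, homogeneous of degree $d_i$ under dilations, and it equals $x_i+y_i$ for $i\le\ell$.

The distance $d$ is left invariant, induces the Euclidean topology, and satisfies $d(\delta_rx,\delta_ry)=r\,d(x,y)$. We write $\|x\|:=d(e,x)$, denote open balls by $B_r(x)$, and use $|\cdot|$ for Euclidean norms. Lebesgue measure is invariant under both left and right translations. We denote by $\vol$ its multiple for which $\vol(B_r(x))=r^Q$.

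The Hausdorff measure $\cH^s$ is the outer measure built from the sums $\sum_i(\diam A_i)^s$; the normalization affects none of the theorems. Since it is Borel regular, it is continuous along increasing sequences of arbitrary sets~\cite[2.1.5]{Federer}. If $A$ is $\cH^s$-measurable and $\cH^s(A)<\infty$, then by~\cite[2.10.19]{Federer}
\begin{equation}\label{eq:densities}
 \limsup_{r\downarrow0}\frac{\cH^s(A\cap B_r(x))}{r^s}\quad
 \begin{cases}
  \text{is finite}&\text{for $\cH^s$-a.e.\ }x\in A,\\
  \text{is zero}&\text{for $\cH^s$-a.e.\ }x\notin A.
 \end{cases}
\end{equation}

\subsection{Polynomials and regular functions}

For a multi-index $J=(j_1,\dots,j_N)$ put $d(J):=\sum_id_ij_i$ and $\mbX^J:=X_1^{j_1}\cdots X_N^{j_N}$. The monomial $x^J$ has \emph{homogeneous degree} $d(J)$ and is $O(\|x\|^{d(J)})$. Let $\cP_m$ be the finite-dimensional space of polynomial maps $\G\to\R^c$ of homogeneous degree at most $m$. It is preserved by composition with left translations and dilations, and we give it the norm
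\[
 \|P\|_*:=\max_{d(J)\le m}|\mbX^JP(e)|.
\]
On a bounded set $B$ one has $|x-y|\le C_B\,d(x,y)$. Hence every $P\in\cP_m$ is Lipschitz on $B$ with respect to $d$, with constant at most $C_{B,m}\|P\|_*$.

For an open set $\Omega\subset\G$, the class $\mathbf C^{m,\alpha}_\G(\Omega)$ consists of the functions $f$ with continuous derivatives $\mbX^Jf$ for $d(J)\le m$. If $\alpha>0$, the derivatives with $d(J)=m$ must also be $\alpha$-H\"older with respect to $d$ on compact subsets of $\Omega$. The Pansu differential of $f\in[\mathbf C^{m,\alpha}_\G(\Omega)]^c$ at $p$ is the homomorphism
\[
 d_Hf(p):\G\to\R^c,\qquad d_Hf(p)(x)=\sum_{i\le\ell}x_i\,X_if(p).
\]

To treat all exponents together, we write, as $r\downarrow0$,
\[
 \Oa(r^n):=\begin{cases}O(r^{n+\alpha})&\text{if }\alpha>0,\\ o(r^n)&\text{if }\alpha=0.\end{cases}
\]
The stratified Taylor inequality~\cite[Theorem~1.42]{FS}, localized by a cutoff function, gives the following.

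\begin{theorem}\label{thm:taylor}
Let $f\in[\mathbf C^{m,\alpha}_\G(\Omega)]^c$ and $p\in\Omega$. The unique $T\in\cP_m$ with $\mbX^JT(p)=\mbX^Jf(p)$ for $d(J)\le m$ satisfies $|f(x)-T(x)|=\Oa(d(p,x)^m)$ as $x\to p$.
\end{theorem}

\section{Intrinsic rectifiability}\label{sec:rect}

A closed subgroup of $\G$ is \emph{homogeneous} if it is invariant under dilations. A \emph{complement} of a homogeneous subgroup $\bW$ is a homogeneous subgroup $\bV$ with $\bW\cap\bV=\{e\}$ and $\bW\bV=\G$. The next definition agrees with~\cite[Section~3.1]{IM}.

\begin{definition}\label{def:surface}
A set $S\subset\G$ is a \emph{$k$-dimensional $\G$-regular surface of class $(m,\alpha)$} if each of its points has an open neighborhood $\Omega$ with $S\cap\Omega=f^{-1}(0)$, where $f\in[\mathbf C^{m,\alpha}_\G(\Omega)]^c$ and, for all $q\in\Omega$, the map $d_Hf(q)$ is onto and its kernel has a complement. An $\cH^s$-measurable set is \emph{$(k,\G)$-rectifiable of class $(m,\alpha)$} if countably many such surfaces cover $\cH^s$-almost all of it.
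\end{definition}

If $k=N$, then $\G$ is itself a regular surface and $\cH^s$ is a Haar measure. Theorem~\ref{thm:main} is then trivial, and Theorem~\ref{thm:density} is Lebesgue's density theorem. We therefore assume $c\ge1$ from now on.

\begin{definition}
A \emph{frame} is a $c$-tuple $V=(V_1,\dots,V_c)$ of linearly independent, pairwise commuting elements of the horizontal layer. We associate with it the homomorphism
\[
 v:\R^c\to\G,\qquad v(t):=\exp(t_1V_1+\dots+t_cV_c).
\]
Since $\delta_rv(t)=v(rt)$, we may fix $a=a(V)\ge1$ with $\|v(t)\|\le a|t|$ for all $t$. A polynomial map $P:\G\to\R^c$ is \emph{$V$-normal} if
\begin{equation}\label{eq:normal}
 P(x\,v(t))=P(x)+t\qquad\text{for all }x\in\G,\ t\in\R^c.
\end{equation}
\end{definition}

The frames form a subset of a finite-dimensional space. We fix a countable dense family $\cF$ of them.

\section{Whitney extension and normal polynomials}\label{sec:tools}

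This section contains the three tools for Theorem~\ref{thm:main}. Lemma~\ref{lem:normal} replaces the approximating surfaces by normal polynomials, Lemma~\ref{lem:norming} compares two such polynomials, and Theorem~\ref{thm:whitney} glues them together.

\subsection{Whitney extension}

We use the extension theorem of Vodop'yanov and Pupyshev~\cite[Theorems~2 and~4, Lemma~6]{VP}; see also~\cite[Theorems~2.17 and~2.21, Lemma~2.20]{CPS}.

\begin{theorem}\label{thm:whitney}
Let $K\subset\G$ be compact and let $(P_p)_{p\in K}$ be a bounded family in $\cP_m$. Suppose that
\begin{equation}\label{eq:whitney}
 |\mbX^J(P_p-P_q)(q)|=\Oa\bigl(d(p,q)^{m-d(J)}\bigr),\qquad d(J)\le m,
\end{equation}
uniformly for $p\ne q$ in $K$ as $d(p,q)\to0$. Then there is $F\in[\mathbf C^{m,\alpha}_\G(\G)]^c$ with $\mbX^JF(p)=\mbX^JP_p(p)$ for all $p\in K$ and $d(J)\le m$.
\end{theorem}

The references state this for the jet $f_J(p):=\mbX^JP_p(p)$, whose Taylor polynomial at $p$ is $P_p$. For $\alpha>0$ they require the bound~\eqref{eq:whitney} for all pairs. For distant pairs it follows from boundedness.

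\subsection{Normal polynomials}

\begin{lemma}\label{lem:normal}
Let $E\in\fS_{m,\alpha}(k)$ and $\mu:=\cH^s\res E$. For $\mu$-almost every $p$ there are a frame $V\in\cF$ and a $V$-normal $P\in\cP_m$ such that $P(p)=0$ and
\begin{equation}\label{eq:polytube}
 \mu\bigl(B_r(p)\cap\{|P|>\eps r^{m+\alpha}\}\bigr)=o(r^s)\qquad\text{as }r\downarrow0,
\end{equation}
for some $\eps>0$ when $\alpha>0$, and for every $\eps>0$ when $\alpha=0$.
\end{lemma}

\begin{proof}
Let~\eqref{eq:tube} hold at $p$. After a left translation, $p=e$. Let $f$ define $S:=S_p$ near $e$, and let $T$ be its Taylor polynomial at $e$. By Theorem~\ref{thm:taylor}, $T(e)=0$ and $|T(x)|=\Oa(\|x\|^m)$ for $x\in S$.

\proofstep{1 (The frame)} The map $L:=d_Hf(e)$ restricts to an isomorphism from a complement $\bV$ of its kernel onto $\R^c$. Thus $\bV$ is abelian. Every $g\in\bV$ satisfies $\delta_2g=g^2$, because both sides lie in $\bV$ and have image $2L(g)$. In coordinates this reads $\delta_2g=2g$, so $g$ is horizontal. The logarithms of the preimages in $\bV$ of the standard basis of $\R^c$ therefore form a frame for which the linear map $L\circ v$ is invertible. Invertibility is an open condition, so it also holds for some $V\in\cF$, which we now fix.

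\proofstep{2 (The polynomial)} The differential of $t\mapsto T(v(t))$ at $0$ is $L\circ v$. By the Euclidean implicit function theorem there is a smooth map $h$ such that, for $(x,y,t)$ near $(e,0,0)$,
\[
 T(x\,v(-t))=y\quad\Longleftrightarrow\quad t=h(x,y).
\]
Put $u(x):=h(x,0)$. For small $x$ and $t$ we have
\[
 |u(x)|\le C|T(x)|,\qquad u(x\,v(t))=u(x)+t.
\]
The inequality holds because $h(x,T(x))=0$, and the identity follows from the uniqueness of the solution.

Let $P\in\cP_m$ be the sum of the terms of homogeneous degree at most $m$ in the Euclidean Taylor series of $u$ at $e$. Then $P(e)=0$ and $u-P=O(\|x\|^{m+1})$. Give each $t_i$ degree one. The polynomial $P(x\,v(t))-P(x)-t$ has homogeneous degree at most $m$ in $(x,t)$, and it is $O((\|x\|+|t|)^{m+1})$ at the origin. Hence it vanishes identically, and $P$ is $V$-normal. Moreover,
\begin{equation}\label{eq:onS}
 |P(x)|\le C|T(x)|+C\|x\|^{m+1}=\Oa(\|x\|^m)\qquad\text{for }x\in S.
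\end{equation}

\proofstep{3 (The tube)} Increasing $\lambda$ preserves~\eqref{eq:tube}, so we may take $\lambda>0$. Let $r<1/2$, and let $x\in B_r(e)$ satisfy $d(x,S)\le\lambda r^{m+\alpha}$. Since $e\in S$, there is $y\in S$ with $d(x,y)<\min\{r,2\lambda r^{m+\alpha}\}$, and then $\|y\|<2r$. If $C_P$ is the Lipschitz constant of $P$ on $B_1(e)$, then~\eqref{eq:onS} gives
\[
 |P(x)|\le 2C_P\lambda r^{m+\alpha}+\Oa(r^m),
\]
uniformly in $x$. Thus~\eqref{eq:tube} implies~\eqref{eq:polytube} for all large $\eps$ if $\alpha>0$. If $\alpha=0$, it implies~\eqref{eq:polytube} for all $\eps>2C_P\lambda$, and $\lambda>0$ is arbitrary.
\end{proof}

The next inequality does the work of the area formula.

\begin{lemma}[Sliding]\label{lem:sliding}
Let $P$ be $V$-normal, let $\sigma,r>0$, and let $U\subset\G$ be an open set on which $|P|\le\sigma$. Then the open set $Y:=\{x\,v(t) : x\in U,\ |t|<r\}$ satisfies
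\[
 \vol(Y)\ge(r/\sigma)^c\vol(U).
\]
\end{lemma}

\begin{proof}
If $y\in U\,v(t)$ and $|t|<r$, then $y\in Y$ and, by~\eqref{eq:normal}, $|P(y)-t|\le\sigma$. Let $\omega_c$ be the volume of the unit ball of $\R^c$. Right invariance of $\vol$ and Fubini's theorem give
\[
 \omega_cr^c\vol(U)=\int_{|t|<r}\vol(U\,v(t))\,dt\le\omega_c\sigma^c\vol(Y).\qedhere
\]
\end{proof}

We also need a form of De Giorgi's lemma~\cite[Lemma~2.I]{Campanato}.

\begin{lemma}\label{lem:degiorgi}
For all $\rho,\kappa>0$ there is $C>0$ such that $\|R\|_*\le C\sup_Y|R|$ whenever $R\in\cP_m$ and $Y\subset B_\rho(e)$ is measurable with $\vol(Y)\ge\kappa$.
\end{lemma}

\begin{proof}
Otherwise there are such $R_i$ and $Y_i$ with $\|R_i\|_*=1$ and $\sup_{Y_i}|R_i|\to0$. A subsequence of $R_i$ converges to some $R\ne0$, uniformly on $B_\rho(e)$. Then $\vol(B_\rho(e)\cap\{|R|\le\eps\})\ge\kappa$ for every $\eps>0$. So the nonzero polynomial $R$ vanishes on a set of positive volume, which is impossible.
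\end{proof}

The following comparison is the heart of the proof. It assumes nothing about the structure of the measure beyond an upper growth bound.

\begin{lemma}[Norming]\label{lem:norming}
For every frame $V$ and every $\Lambda\ge1$ there are $\tau,C>0$ with the following property. Let $\mu$ be a Borel measure with $\mu(B_\rho(x))\le\Lambda\rho^s$ for all $x\in\G$ and $\rho>0$. Let $P,P'\in\cP_m$ be $V$-normal, with $P$ $\Lambda$-Lipschitz on $B_{2r}(q)$. Suppose that $0<\eta\le\tau r$ and that
\[
 Z:=B_r(q)\cap\{|P|\le\eta\}\cap\{|P'|\le\eta\}
 \qquad\text{satisfies}\qquad \mu(Z)\ge r^s/\Lambda .
\]
Then $|\mbX^J(P-P')(q)|\le C\eta\,r^{-d(J)}$ for $d(J)\le m$.
\end{lemma}

\begin{proof}
Replace $P$ by $x\mapsto r^{-1}P(q\,\delta_rx)$, and likewise $P'$. Replace $\eta$ by $\eta/r$, and $\mu$ by $A\mapsto r^{-s}\mu(q\,\delta_rA)$. This preserves the hypotheses and the conclusion, so we may assume $q=e$ and $r=1$.

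Let $C_1$ be such that every $R\in\cP_m$ is $C_1\|R\|_*$-Lipschitz on $B_2(e)$. Let $C_2$ be the constant of Lemma~\ref{lem:degiorgi} for $\rho=2+a$ and $\kappa=2^{-Q}\Lambda^{-2-c}$. We set $\tau:=\min\{1,(2C_1C_2)^{-1}\}$.

Choose a maximal set $z_1,\dots,z_n\in Z$ with mutual distances at least $2\tau$. The balls $B_{2\tau}(z_i)$ cover $Z$, so $1/\Lambda\le n\Lambda(2\tau)^s$. The balls $B_\tau(z_i)$ are disjoint, so their union $U\subset B_2(e)$ has
\[
 \vol(U)=n\tau^Q\ge2^{-s}\Lambda^{-2}\tau^c .
\]
On $U$ we have $|P|\le\eta+\Lambda\tau\le2\Lambda\tau$. By Lemma~\ref{lem:sliding}, the set $Y:=\{x\,v(t) : x\in U,\ |t|<1\}$, which lies in $B_{2+a}(e)$, satisfies
\[
 \vol(Y)\ge(2\Lambda\tau)^{-c}\vol(U)\ge\kappa .
\]
The difference $R:=P-P'$ satisfies $R(x\,v(t))=R(x)$ by~\eqref{eq:normal}, and $|R(z_i)|\le2\eta$. Therefore
\[
 \|R\|_*\le C_2\sup_Y|R|=C_2\sup_U|R|\le C_2\bigl(2\eta+C_1\tau\|R\|_*\bigr)\le2C_2\eta+\tfrac12\|R\|_*,
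\]
and so $\|R\|_*\le4C_2\eta$.
\end{proof}

\section{Higher-order rectifiability}\label{sec:proofs}

\subsection{Proof of the main theorem}\label{sec:mainproof}

The first two steps make the hypotheses uniform on compact sets. The third verifies Whitney's condition, and the fourth builds the surface.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{1 (Upper growth)} For $n\in\N$ let
\[
 E_n:=\{x\in E : \cH^s(E\cap B_r(x))\le nr^s\text{ for all }r>0\}.
\]
The function $x\mapsto\cH^s(E\cap B_r(x))$ is lower semicontinuous, so $E_n$ is relatively closed in $E$. By~\eqref{eq:densities} and $\cH^s(E)<\infty$, these sets cover almost all of $E$. Each $E_n$ belongs to $\fS_{m,\alpha}(k)$. It also has positive lower density at almost all of its points, by~\eqref{eq:densities} applied to $E\setminus E_n$. A ball $B_r(x)$ that contains a point $y\in E_n$ lies in $B_{2r}(y)$. Replacing $E$ by $E_n$, we may thus assume that $\mu:=\cH^s\res E$ satisfies
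\[
 \mu(B_r(x))\le M_0r^s\qquad\text{for all }x\in\G,\ r>0.
\]

\proofstep{2 (Compact pieces)} Fix $V\in\cF$ and $M\in\N$. For $j\in\N$ put $\eps_j:=M$ if $\alpha>0$, and $\eps_j:=1/j$ if $\alpha=0$. Let $\cC_{j,n}$ be the set of pairs $(p,P)\in\G\times\cP_m$ such that $P$ is $V$-normal, $P(p)=0$, $\|p\|\le M$, $\|P\|_*\le M$, and
\begin{alignat}{2}
 \mu(B_r(p))&\ge r^s/M&\qquad&\text{for }0<r\le1,\label{eq:lower}\\
 \mu\bigl(B_r(p)\cap\{|P|>\eps_jr^{m+\alpha}\}\bigr)&\le r^s/j&&\text{for }0<r<1/n.\label{eq:small}
\end{alignat}
These sets increase with $n$, and they are compact. Indeed, if $(p_i,P_i)\to(p,P)$, then~\eqref{eq:lower} passes to the limit because $B_{r'}(p_i)\subset B_r(p)$ for $r'<r$ and large $i$, while~\eqref{eq:small} passes to the limit by Fatou's lemma.

Let $\pi(p,P):=p$. By Lemma~\ref{lem:normal} and the density hypothesis, $\mu$-almost every point lies in $\pi(\bigcap_j\bigcup_n\cC_{j,n})$ for one of the countably many choices of $(V,M)$. By Lemma~\ref{lem:pieces}, it is enough to show that each compact set
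\[
 K=\pi(\cK),\qquad \cK=\bigcap_j\cC_{j,n_j},
\]
lies in a regular surface of class $(m,\alpha)$. For every $p\in K$ pick any $P_p$ with $(p,P_p)\in\cK$.

\proofstep{3 (Whitney compatibility)} Choose $\Lambda\ge\max\{M_0,2M\}$ so that every $P\in\cP_m$ with $\|P\|_*\le M$ is $\Lambda$-Lipschitz on $B_{M+2}(e)$. Let $\tau$ and $C$ be given by Lemma~\ref{lem:norming}. Take $j\ge2M(2^s+1)$ and $p,q\in K$ with $0<r:=d(p,q)<1/(2n_j)$, and put $\eta:=\eps_j(2r)^{m+\alpha}$.

We have $B_r(q)\subset B_{2r}(p)$. Apply~\eqref{eq:lower} at $q$, and~\eqref{eq:small} at $p$ with radius $2r$ and at $q$ with radius $r$. This gives
\[
 \mu\bigl(B_r(q)\cap\{|P_p|\le\eta\}\cap\{|P_q|\le\eta\}\bigr)
 \ge\frac{r^s}{M}-\frac{(2r)^s}{j}-\frac{r^s}{j}\ge\frac{r^s}{\Lambda}.
\]
If $\eta\le\tau r$, Lemma~\ref{lem:norming} yields
\[
 |\mbX^J(P_p-P_q)(q)|\le2^{m+\alpha}C\eps_j\,r^{m+\alpha-d(J)},\qquad d(J)\le m.
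\]
When $\alpha>0$ we fix $j$, and $\eta\le\tau r$ holds for all small $r$ because $m+\alpha>1$. When $\alpha=0$ we have $\eta\le2r/j$, so $\eta\le\tau r$ holds for every large $j$, and $\eps_j\to0$. In both cases~\eqref{eq:whitney} follows.

\proofstep{4 (Conclusion)} Let $F$ be given by Theorem~\ref{thm:whitney}. For $p\in K$ we have $F(p)=P_p(p)=0$ and, by~\eqref{eq:normal}, $d_HF(p)\circ v=d_HP_p(p)\circ v=\operatorname{Id}$. Hence $K$ lies in the open set
\[
 \Omega:=\{q\in\G : d_HF(q)\circ v\text{ is invertible}\}.
\]
For $q\in\Omega$, the homomorphism $d_HF(q)$ maps the homogeneous subgroup $v(\R^c)$ bijectively onto $\R^c$. So it is onto, and $v(\R^c)$ is a complement of its kernel. Thus $\Omega\cap F^{-1}(0)$ is a $k$-dimensional $\G$-regular surface of class $(m,\alpha)$ that contains $K$.
\end{proof}

\subsection{The lower density}\label{sec:density}

We cover the points of zero lower density by balls of small mass, and we bound the radii of these balls by sliding them. Deducing lower density from tangency is the strategy used for horizontal tangents in~\cite[Theorem~3.14]{MSSC}. Counting cylinders by their volume appears in~\cite[Section~3]{Idu}, which adapts~\cite[3.3.6]{Federer}.

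\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Theorem~\ref{thm:main}, only the first assertion needs proof. Let $\mu:=\cH^s\res E$.

\proofstep{1 (Reductions)} Since $\fS_{m,\alpha}(k)\subset\fS_{1,0}(k)$, we may apply Lemma~\ref{lem:normal} with $(m,\alpha)=(1,0)$. The polynomial at $p$ then has the form $x\mapsto L_p(p^{-1}x)$, where $L_p$ is linear in the horizontal coordinates and $L_p\circ v=\operatorname{Id}$. Such maps are homomorphisms. For each $V\in\cF$ fix a countable dense family of them, and choose $L$ in it with $|L(y)-L_p(y)|\le\|y\|/(8a)$ for all $y$. Then~\eqref{eq:polytube}, with $\eps=1/(8a)$ and $r=2\rho$, gives
\begin{equation}\label{eq:cone}
 \mu\bigl(B_{2\rho}(p)\cap\{x : |L(p^{-1}x)|>\rho/(2a)\}\bigr)=o(\rho^s).
\end{equation}

Fix one of the countably many pairs $(V,L)$. Choose $b\ge1$ with $|L(y)|\le b\|y\|$ for all $y$, and put
\[
 \kappa:=\frac1{42ab},\qquad
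 C_0:=b^c\kappa^{-s}\Bigl(\frac{50(2+a)}{\kappa^2}\Bigr)^Q,\qquad
 \theta:=\frac1{2C_0}.
\]
Let $A_n$ be the set of points $p\in E$ with $\Theta^s_*(E,p)=0$ at which the left side of~\eqref{eq:cone} is at most $\theta(\kappa\rho)^s$ for all $0<\rho\le1/n$. It suffices to prove $\cH^s(A_n)=0$. We will show that
\begin{equation}\label{eq:half}
 \cH^s(D)\le\tfrac12(\diam D)^s\qquad\text{for every }D\subset A_n\text{ with }\diam D\le1/n.
\end{equation}
Summing~\eqref{eq:half} over fine covers of $A_n$ gives $\cH^s(A_n)\le\frac12\cH^s(A_n)<\infty$, as required.

\proofstep{2 (Stopping radii)} We may assume $R:=\diam D>0$. For $x\in D$ let $r_x$ be the largest $r\in(0,R]$ with $\mu(B_r(x))\le\theta r^s$. It exists because $\Theta_*^s(E,x)=0$ and $r\mapsto\mu(B_r(x))$ is left-continuous. The $5r$-covering lemma gives countably many $x_i\in D$, with radii $r_i:=r_{x_i}$, such that the balls $B_{r_i/5}(x_i)$ are disjoint and the balls $B_{r_i}(x_i)$ cover $D$. Hence
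\begin{equation}\label{eq:cover}
 \cH^s(D)\le\theta\sum_ir_i^s .
\end{equation}
The sets $Y_i:=\{x\,v(t) : x\in B_{\kappa r_i}(x_i),\ |t|<R\}$ all lie in one ball of radius $(2+a)R$. Lemma~\ref{lem:sliding}, applied to $x\mapsto L(x_i^{-1}x)$ with $\sigma=b\kappa r_i$, gives
\begin{equation}\label{eq:volume}
 \vol(Y_i)\ge b^{-c}\kappa^sR^c\,r_i^s .
\end{equation}

\proofstep{3 (Bounded overlap)} Suppose that $Y_i$ meets $Y_j$, with $i\ne j$, and put $\rho:=d(x_i,x_j)\le R$. Disjointness gives $r_i,r_j\le5\rho$. Hence $x_j^{-1}x_i=g\,v(t)\,g'$ for some $t\in\R^c$ and some $g,g'$ with $\|g\|,\|g'\|\le5\kappa\rho$. In particular $\rho\le10\kappa\rho+a|t|$. Since $L$ is a homomorphism, every $y\in B_{\kappa\rho}(x_i)$ satisfies
\[
 |L(x_j^{-1}y)|>|t|-11b\kappa\rho\ge(1-21ab\kappa)\frac{\rho}{a}=\frac{\rho}{2a}.
\]
Thus $B_{\kappa\rho}(x_i)$ lies in the set measured in~\eqref{eq:cone} for $p=x_j$, and so $\mu(B_{\kappa\rho}(x_i))\le\theta(\kappa\rho)^s$. The maximality of $r_i$ gives $\kappa\rho\le r_i$, and by symmetry $\kappa\rho\le r_j$. Consequently
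\[
 d(x_i,x_j)\le r_i/\kappa,\qquad r_j\ge\kappa r_i/5 .
\]
Now fix $i$, and let $j$ range over the indices for which $Y_j$ meets $Y_i$, including $i$. The balls $B_{\kappa r_i/25}(x_j)$ are disjoint and lie in $B_{2r_i/\kappa}(x_i)$, so there are at most $(50/\kappa^2)^Q$ such indices. It follows that
\[
 \sum_i\vol(Y_i)\le(50/\kappa^2)^Q(2+a)^QR^Q .
\]
With~\eqref{eq:volume} this gives $\sum_ir_i^s\le C_0R^s$, and~\eqref{eq:cover} then proves~\eqref{eq:half}.
\end{proof}

\appendix

\section{Compact pieces}

The following lemma was used in Step~2 of the proof of Theorem~\ref{thm:main}. Its proof is the classical argument behind Choquet's capacitability theorem~\cite{Choquet}.

\begin{lemma}\label{lem:pieces}
Let $\mu=\cH^s\res E$ with $\cH^s(E)<\infty$, and let $\pi:\G\times\cP_m\to\G$ be the projection. Let $\cC_{j,n}\subset\G\times\cP_m$, for $j,n\in\N$, be compact sets that increase with $n$, and put $\cG:=\bigcap_j\bigcup_n\cC_{j,n}$. Then $\mu$-almost all of $\pi(\cG)$ is covered by countably many compact sets of the form $\pi(\bigcap_j\cC_{j,n_j})$.
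\end{lemma}

\begin{proof}
Fix $\eps>0$. The outer measure $\mu$ is continuous along increasing sequences of arbitrary sets. We can therefore choose $n_1,n_2,\dots$ one after another so that the sets $\cK_j:=\cC_{1,n_1}\cap\dots\cap\cC_{j,n_j}$ satisfy
\[
 \mu(\pi(\cG\cap\cK_j))>\mu(\pi(\cG))-\eps\qquad\text{for every }j.
\]
The sets $\cK_j$ are compact and decreasing, so $K:=\pi(\bigcap_j\cK_j)$ equals $\bigcap_j\pi(\cK_j)$. Hence $\mu(K)\ge\mu(\pi(\cG))-\eps$. Since $K$ is a compact subset of $\pi(\cG)$, we get $\mu(\pi(\cG)\setminus K)\le\eps$. Now let $\eps$ tend to zero along a sequence.
\end{proof}

\end{document}
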